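\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Schr\"odinger maps in nontrapping geometries]{Global Schr\"odinger Maps in Nontrapping Geometries at the Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Landau--Lifshitz equation without damping, with Neumann conditions outside any smooth nontrapping obstacle of $\R^3$, is globally well posed for data which are small in the critical norm $\dot H^{3/2}$, and that the solutions scatter. Nontrapping compactly supported perturbations of the metric are allowed. The proof needs no parametrix: the geometry enters only through a bound on the cut-off resolvent.
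\end{abstract}
\maketitle

\section{Introduction}
Let $\Theta\subset B(0,R_0)\subset\R^3$ be a smooth compact obstacle (possibly empty) with connected complement $\Omega$, and let $g$ be a smooth metric on $\overline\Omega$ which is Euclidean for $|x|\geq R_0$. We study the Schr\"odinger map, or Landau--Lifshitz, equation for $u:\R\times\Omega\to\mathbb S^2\subset\R^3$:
\begin{equation}\label{LL}
\left\{\begin{aligned}
\partial_tu&=u\times\Delta u=\dv(u\times\nabla u),\\
u|_{t=0}&=u_0,\\
\partial_nu|_{\partial\Omega}&=0,
\end{aligned}\right.
\end{equation}
where $\Delta$, $\nabla$, $\dv$ and the normal $n$ refer to $g$, and $u$ tends at infinity to $Q=(0,0,1)$. We write $\Lambda=\sqrt{-\Delta}$ for the Neumann realization and $H^\sigma_N$ for the domain of $\Lambda^\sigma$. Thus $H^1_N=H^1(\Omega)$, and $H^k_N=\{f\in H^k(\Omega):\partial_nf=0\}$ for $k=2,3$. The geometry $(g,\Theta)$ is {\em nontrapping} if all generalized geodesics, in the sense of \cite{MS}, leave $B(0,R_0)$ within a bounded time.

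\begin{definition}
A strong solution on a compact interval $I$ is a solution of \eqref{LL} with $|u|=1$ and $u-Q\in L^\infty(I;H^3_N)$.
\end{definition}

In flat space, after the results in critical Besov spaces of A.~Ionescu and C.~Kenig \cite{IK} and I.~Bejenaru \cite{Be}, the small data problem was solved by I.~Bejenaru, A.~Ionescu, C.~Kenig and D.~Tataru in all dimensions $d\ge2$. For $d=3$ they obtain:

\begin{theorem}[\cite{BIKT}]\label{thflat}
Assume that $\Theta=\emptyset$ and that $g$ is Euclidean. If $u_0\in Q+H^\infty$ takes values in $\mathbb S^2$ and $\|u_0-Q\|_{\dot H^{3/2}}$ is small enough, then \eqref{LL} has a unique global solution in $C(\R;Q+H^\infty)$.
\end{theorem}

This was extended to compact K\"ahler targets by Z.~Li \cite{Li}. These proofs rely on directional smoothing and maximal function estimates for the Euclidean group. Much less is known with a boundary. B.~Chen and Y.~Wang construct local in time strong solutions in bounded domains of $\R^3$ \cite{CW1}, and global solutions in dimension one \cite{CW2}; see also \cite{CW3}. In dimension $d\geq2$, with a curved boundary and without symmetry, global existence of strong solutions was to our knowledge open even for data which are small in $C^\infty_0$. The nonlinearity contains derivatives, and outside a general nontrapping obstacle the scale invariant Strichartz estimates are known only for a restricted range of exponents \cite{BSS}. Our result is the following.

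\begin{theorem}\label{thmain}
Assume that $(g,\Theta)$ is nontrapping. There exist $\varepsilon_0,C>0$ such that, with
$$\mathcal D=\{u_0\in Q+H^{3/2}_N:\ |u_0|=1,\ \|\Lambda^{3/2}(u_0-Q)\|_{L^2}<\varepsilon_0\},$$
the following holds.
\begin{enumerate}
\item For $u_0\in\mathcal D\cap(Q+H^3_N)$, the problem \eqref{LL} has a unique strong solution on every interval $[-T,T]$.
\item The map $u_0\mapsto u$ has a unique continuous extension from $\mathcal D$ to $Q+C_b(\R;H^{3/2}_N)$. Its values are weak solutions of \eqref{LL}, and for all $t\in\R$
\begin{gather*}
\|\Lambda^{3/2}(u(t)-Q)\|_{L^2}\le C\|\Lambda^{3/2}(u_0-Q)\|_{L^2},\\
\|u(t)-u'(t)\|_{L^2}\le C\|u_0-u_0'\|_{L^2}.
\end{gather*}
\item For $u_0\in\mathcal D$ there exist $\phi_\pm\in H^{3/2}_N$ such that $u=(u^1,u^2,u^3)$ satisfies
$$\lim_{t\to\pm\infty}\|(u^1+iu^2)(t)-e^{it\Delta}\phi_\pm\|_{H^{3/2}_N}+\|u^3(t)-1\|_{H^{3/2}_N}=0 .$$
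\end{enumerate}
\end{theorem}

\begin{remark}
The obstacle need not be convex or star-shaped, the metric need not be close to the flat one, and $u_0-Q$ need not be small in $L^2$ or $L^\infty$. For rough data, uniqueness is asserted only in the sense of (2). We do not treat Dirichlet conditions or other dimensions.
\end{remark}

In Section~\ref{se2} we deduce from the resolvent bound a global local smoothing estimate at each frequency. In Section~\ref{se3} it is used to control the errors in a two particle Morawetz inequality, which gives bilinear estimates without loss. In Section~\ref{se4} we show that the difference of two solutions satisfies an exact linear equation, to which these estimates apply. Theorem~\ref{thmain} is proved in Section~\ref{se5}.

\begin{remark}
We use several known ideas. The passage from resolvent bounds to $L^2$ estimates in time is due to T.~Kato \cite{Ka}. We use it, together with the gluing to the free equation through compactly supported sources, as in \cite{Bu,BGT}. Two particle Morawetz inequalities come from \cite{CKSTT}. Their errors were controlled by local smoothing in \cite{HTW} on manifolds, and in \cite{PV}, where bilinear versions are proved, for Dirichlet conditions. For the use of such identities in quasilinear problems and for Schr\"odinger maps, see \cite{DS,IT,TZ}. The reflection to a Lipschitz metric is as in \cite{BSS}. Our gauge is a linear variant of T.~Tao's caloric gauge \cite{Ta2,BIKT}. The summation over regularized data with frequency envelopes follows \cite{Ta1,Tat}.
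\end{remark}

\section{Local smoothing at all frequencies}\label{se2}
We start with the spectral localizations. Fix an even $\varphi\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$, and put $P_{\le\kappa}=\varphi(\Lambda/\kappa)$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Summation indices $\lambda,\mu,\nu$ run over $2^{\mathbb Z}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $B=\Omega\cap B(0,R_0+3)$. Extending functions by $0$ in $\Theta$, we set
$$k_\mu(x)=\mu^3\jp{\mu x}^{-10},\qquad \A_\mu f=(k_\mu*|f|^2)^{1/2}.$$
Since $k_\mu*k_\nu\lesssim k_{\min(\mu,\nu)}$, we have for $p\ge2$
\begin{equation}\label{avg}
\begin{gathered}
k_\mu*|fh|\le\A_\mu f\,\A_\mu h,\qquad \A_\mu\A_\nu f\lesssim\A_{\min(\mu,\nu)}f,\\
\|\A_\mu f\|_p+\mu^{-3/p}\|\A_\mu f\|_\infty\lesssim\|f\|_p .
\end{gathered}
\end{equation}
Moreover $\A_\mu$ is bounded for the norms $\|\jp{x/R}^{\pm2}f\|_2$, uniformly in $R\ge1/\mu$.

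\begin{lemma}\label{lekernel}
Let $m$ vary in a bounded set of even functions in $C_0^\infty(\R)$. For all $\mu>0$ the kernel $K$ of $m(\Lambda/\mu)$ satisfies
\begin{equation}\label{kernel}
|K(x,y)|+\mu^{-1}|\nabla_xK(x,y)|+\mu^{-1}|\nabla_yK(x,y)|\lesssim k_\mu(x-y).
\end{equation}
Furthermore $\|\nabla f\|_6+\|\nabla^2f\|_2\lesssim\|\Delta f\|_2$ for $f\in H^2_N$.
\end{lemma}

\begin{proof}
We first show that if $\|f\|_2=1$ and $f$ has spectrum (for $\Lambda$) in $[0,\mu]$, then
\begin{equation}\label{bern}
\|f\|_\infty\lesssim\mu^{3/2},\qquad\|\nabla f\|_\infty\lesssim\mu^{5/2}.
\end{equation}
The Sobolev inequality $\|h\|_6\lesssim\|\nabla h\|_2$ holds on $H^1(\Omega)$. By Nash's argument it gives $\|e^{t\Delta}\|_{L^2\to L^\infty}\lesssim t^{-3/4}$, hence the first bound. For $\mu\geq1$ the second follows from $\|\nabla f\|_\infty^2\lesssim\|f\|_{H^2}\|f\|_{H^3}$.

For $\mu\le1$, put $\mathbf g=1_\Omega\sqrt{\det g}\,g^{-1}$. By the Neumann condition, $q=-\partial_j(\mathbf g^{jk}\partial_kf)$ is a function on $\R^3$, with $\|q\|_{L^2}\lesssim\mu^2$ and $\|q\|_{L^\infty}\lesssim\mu^{7/2}$. Let $\Phi\in\dot H^1(\R^3)$ be its Newtonian potential and $F=\partial\Phi$. Splitting the integral at distance $1/\mu$ we get $\|F\|_{L^\infty}\lesssim\mu^{5/2}$, and by interior regularity $\|F\|_{C^{1/2}}\lesssim\mu^{5/2}$. The function $h=f-\Phi$ solves the Neumann problem
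$$\int_\Omega\mathbf g\,\partial h\cdot\partial\psi\,dx=\int_{\R^3}(\mathrm{Id}-\mathbf g)F\cdot\partial\psi\,dx,\qquad\psi\in\dot H^1(\R^3),$$
whose data are supported in $B(0,R_0)$. The energy and Schauder estimates give $\|\nabla h\|_\infty\lesssim\|F\|_{C^{1/2}}$, and \eqref{bern} follows.

By dyadic summation, $\|\nabla^j(1+\Lambda/\mu)^{-3}\|_{L^2\to L^\infty}\lesssim\mu^{3/2+j}$ for $j=0,1$. Hence the left side of \eqref{kernel} is bounded by $C\mu^3\sup_\tau\jp\tau^6|m(\tau)|$. By the finite speed of propagation of $\cos(t\Lambda)$, we may remove smoothly the part of $\widehat m$ in $|t|\le c\mu|x-y|$ without changing $K$ near $(x,y)$. This gives \eqref{kernel}.

Finally, Bochner's formula and the trace theorem give $\|\nabla^2f\|_2\lesssim\|\Delta f\|_2+\|\nabla f\|_{L^2(B)}$, and by \eqref{bern}
$$\|\nabla f\|_{L^2(B)}\lesssim\|\nabla(1-P_{\le1})f\|_2+\sum_{\mu\le1}\|\nabla P_\mu f\|_\infty\lesssim\|\Delta f\|_2 .\qedhere$$
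\end{proof}

Consequently $|m(\Lambda/\mu)\dv F|\lesssim\mu\,k_\mu*|F|$ if $F\cdot n=0$ on $\partial\Omega$. If $f$ has spectrum in $[\lambda/4,4\lambda]$, then
\begin{equation}\label{repr}
|f|+\lambda^{-1}|\nabla f|+\lambda^{-2}|\Delta f|\lesssim k_\lambda*|f|\lesssim\A_\lambda f,\qquad|f|\lesssim\lambda^{-1}\A_\lambda\nabla f .
\end{equation}

\begin{definition}
A wave of frequency $\lambda$ on $I=[t_0,t_1]$ is a scalar or vector valued function $w\in W^{1,1}(I;L^2)$ with spectrum in $[\lambda/4,4\lambda]$. With $\ell=\max(1,1/\lambda)$ and norms taken on $I\times\Omega$, we put
$$\nn w_\lambda^2=\|w\|^2_{L^\infty L^2}+\sup_{R\ge\ell}\frac\lambda R\|\jp{x/R}^{-2}w\|^2_{L^2}+\big\||(i\partial_t+\Delta)w|\,\A_\lambda w\big\|_{L^1}.$$
\end{definition}

This quantity is finite and increases with $I$, and $\nn{cw}_\lambda=|c|\nn w_\lambda$. We shall not need a triangle inequality for it. The aim of this section is:

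\begin{theorem}\label{thlin}
If $w$ is a wave on $I=[t_0,t_1]$ with spectrum in $[\lambda/2,2\lambda]$, then, uniformly in $\lambda$ and $I$,
$$\nn w_\lambda\lesssim\|w(t_0)\|_2+\sup_{\nn v_\lambda\le1}\int_I\!\int_\Omega|(i\partial_t+\Delta)w|\,\A_\lambda v .$$
\end{theorem}

It rests on the following known estimate, which is our only use of the nontrapping assumption.

\begin{proposition}\label{prres}
If $(g,\Theta)$ is nontrapping and $\chi\in C_0^\infty(\R^3)$, then $\mathcal R(z)=(-\Delta-z)^{-1}$ satisfies
$$\|\chi\mathcal R(z)\chi\|_{L^2\to L^2}\lesssim(1+|z|)^{-1/2},\qquad z\in\C\setminus[0,\infty[.$$
\end{proposition}

\begin{remark}
For large $|z|$ this is a consequence of the propagation of singularities of Melrose and Sj\"ostrand \cite{MS} and of Vainberg's method \cite{Va}; see also \cite[Chapter 4]{DZ}. For bounded $z$ it is the limiting absorption principle. In dimension three this includes $z=0$ for Neumann conditions: a resonant state at $0$ would be harmonic and $O(|x|^{-1})$, with gradient $O(|x|^{-2})$, and so would vanish by Green's formula.
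\end{remark}

\begin{proof}[Proof of Theorem~\ref{thlin}]
Let $\widetilde P=P_{\le2\lambda}-P_{\le\lambda/4}$. We claim that for $R,R'\ge\ell$ and $z\notin\R$
\begin{equation}\label{wres}
\|\jp{x/R'}^{-2}\widetilde P\,\mathcal R(z)\jp{x/R}^{-2}\|_{L^2\to L^2}\lesssim(RR')^{1/2}\lambda^{-1}.
\end{equation}
If $|z|\notin[\lambda^2/32,32\lambda^2]$, the spectral theorem gives the better bound $\lambda^{-2}$. Otherwise we discard $\widetilde P$, which is bounded on the weighted space. After scaling, the estimates of Agmon and H\"ormander \cite{AH} for the flat resolvent read
\begin{equation}\label{free}
\|\jp{x/R'}^{-2}\partial^j\mathcal R_0(z)\jp{x/R}^{-2}\|_{L^2\to L^2}\lesssim(RR')^{1/2}\lambda^{j-1},\qquad j=0,1 .
\end{equation}
Let $\|\jp{x/R}^2f\|_2=1$. Then $\mathcal R_0f$ is $O(R^{1/2})$ in $H^1$ on any fixed ball. For $\lambda\ge1$ this is \eqref{free}. For $\lambda\le1$ it follows from the bound $|x-y|^{-1}$ on the kernel and from interior regularity. In the same way, if $h$ is supported in $\overline B$,
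\begin{equation}\label{free2}
\|\jp{x/R'}^{-2}\mathcal R_0h\|_{L^2}\lesssim R'^{1/2}\jp\lambda^{-1}\|h\|_{L^2}.
\end{equation}
Take $\chi\in C_0^\infty(B(0,R_0+1))$ equal to $1$ near $\overline{B(0,R_0)}$. We have
\begin{gather*}
\mathcal Rf=(1-\chi)\mathcal R_0f+\mathcal Rf',\qquad f'=\chi f-[\Delta,\chi]\mathcal R_0f,\\
(1-\chi)\mathcal Rf'=\mathcal R_0\big((1-\chi)f'+[\Delta,\chi]\mathcal Rf'\big).
\end{gather*}
By Proposition~\ref{prres} and an integration by parts,
$$\jp\lambda\|\mathcal Rf'\|_{L^2(B)}+\|\nabla\mathcal Rf'\|_{L^2(B)}\lesssim\|f'\|_2\lesssim R^{1/2}.$$
With \eqref{free} and \eqref{free2} this proves \eqref{wres}.

Now let $f=(i\partial_t+\Delta)w$ and let $M$ be the right side in the theorem. We have $\|f\A_\lambda w\|_{L^1}\le M\nn w_\lambda$, and so $\|w\|^2_{L^\infty L^2}\lesssim M^2+M\nn w_\lambda$ by the $L^2$ identity. Fix $R\ge\ell$, and let $h$ be supported in $I\times\Omega$ with $\|\jp{x/R}^2h\|_{L^2}=(\lambda/R)^{1/2}$. Solve $(i\partial_t+\Delta)v=\widetilde Ph$ with $v=0$ for $t\geq t_1$. We apply Plancherel's formula in time to $e^{\eta t}v$, use \eqref{wres} and let $\eta\downarrow0$. This gives
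$$\|\jp{x/R'}^{-2}v\|_{L^2}\lesssim(R'/\lambda)^{1/2},\qquad R'\ge\ell.$$
Taking $R'=R$ we get $\|\widetilde Ph\,\A_\lambda v\|_{L^1}\lesssim1$, and then $\|v\|_{L^\infty L^2}\lesssim1$. Hence $\nn v_\lambda\lesssim1$ and
$$\Big|\int_I\!\int_\Omega w\overline h\Big|\le\|w(t_0)\|_2\|v(t_0)\|_2+\int_I\!\int_\Omega|f||v|\lesssim M .$$
Altogether $\nn w_\lambda^2\lesssim M^2+M\nn w_\lambda$, which gives the result.
\end{proof}

\section{From local smoothing to bilinear estimates}\label{se3}
\begin{theorem}\label{thbil}
Let $w_1,w_2$ be waves on $I$ of frequencies $\mu\le\lambda$, and let $0<\kappa\le\mu$. Then, uniformly in $I$,
\begin{equation}\label{bil}
\|\A_\kappa w_1\,\A_\lambda w_2\|_{L^2(I\times\Omega)}\lesssim\mu\lambda^{-1/2}\nn{w_1}_\mu\nn{w_2}_\lambda .
\end{equation}
In particular $\|\A_\lambda w\|_{L^4(I\times\Omega)}\lesssim\lambda^{1/4}\nn w_\lambda$.
\end{theorem}

For Neumann conditions, the boundary term in the usual two particle identity involves tangential derivatives and has no sign. We avoid it by reflection, and therefore need a Morawetz inequality for Lipschitz metrics.

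\begin{lemma}\label{lemor}
Let $\gamma$ be a Lipschitz metric on $\R^3$, uniformly equivalent to the flat one, and let $L=\partial_j\gamma^{jk}\partial_k$. Put $\theta=0$ if $\gamma=\mathrm{Id}$ and $\theta=1$ otherwise. Let $W\in W^{1,1}(I;H^2(\R^3_x\times\R^3_y))$ solve $(i\partial_t+L_x+L_y)W=H$. Then for all $r>0$
\begin{multline*}
\int_I\!\int_{|x-y|<r}\frac{|\partial_xW-\partial_yW|^2}r+\frac{|W|^2}{r^3}\\
\lesssim\|W\|_{L^\infty L^2}\|\partial W\|_{L^\infty L^2}+\theta\|\partial W\|^2_{L^2}+\int_I\!\int|H|\Big(|\partial W|+\frac{|W|}r\Big),
\end{multline*}
where $\partial=(\partial_x,\partial_y)$.
\end{lemma}

\begin{proof}
Let $z=x-y$ and $\rho=(r^2+|z|^2)^{1/2}$. Let $m(x,y)=\int\gamma(x+\rho\eta)\vartheta(\eta)\,d\eta$, where $\vartheta\in C_0^\infty$ is nonnegative with integral one. Then
$$|m-\gamma(x)|+|m-\gamma(y)|\lesssim\theta\rho,\qquad|\partial^jm|\lesssim\theta\min(1,\rho)\rho^{-j}\quad(j\ge1).$$
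Put $A=(r^2+m_{jk}z^jz^k)^{1/2}\sim\rho$, $X=(z/A,-z/A)$, $c=\partial_aX^a$ and $\Gamma=\mathrm{diag}(\gamma^{-1}(x),\gamma^{-1}(y))$. Integrations by parts in $\R^6$ give
\begin{multline*}
\frac d{dt}\im\int\overline W\,X\cdot\partial W=2\re\int\Gamma^{ab}\partial_bX^e\,\partial_a\overline W\partial_eW-\frac12\int\big((L_x+L_y)c\big)|W|^2\\
-\int(X\cdot\partial\Gamma^{ab})\partial_a\overline W\partial_bW+\re\int\overline H\,(2X\cdot\partial W+cW).
\end{multline*}
At a given point, replace $m$, $\gamma(x)$ and $\gamma(y)$ by the constant matrix equal to the value of $m$ at that point. This changes $\Gamma\partial X$ by $O(\theta)$ and $(L_x+L_y)c$ by $O(\theta\rho^{-2})$. For constant $m$ we have $c=2\Delta_mA$ and $\Delta_m^2A=-15r^4A^{-7}$. With $p=\partial_xW-\partial_yW$, the first two integrands then add up to
$$2\Big(\frac{m^{jk}\overline p_jp_k}A-\frac{|z\cdot p|^2}{A^3}\Big)+\frac{30r^4}{A^7}|W|^2\gtrsim\frac{r^2}{\rho^3}|p|^2+\frac{r^4}{\rho^7}|W|^2 .$$
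The errors and the third integral are $O(\theta\int|\partial W|^2+\rho^{-2}|W|^2)$, which is $O(\theta\int|\partial W|^2)$ by Hardy's inequality in $x$. Since $|X|\lesssim1$ and $|c|\lesssim1/r$, the lemma follows by integration in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thbil}]
We may assume that the waves are scalar and that $\nn{w_1}_\mu=\nn{w_2}_\lambda=1$. Let $f_i=(i\partial_t+\Delta)w_i$. We have
\begin{equation}\label{loc}
\|w_1\|^2_{L^2H^1(B)}\lesssim\mu,\qquad\|w_1\|^2_{L^2L^2(B)}\lesssim\mu^{-1},\qquad\|f_1w_1\|_{L^1(I\times B)}\lesssim\mu,
\end{equation}
and the same bounds for $w_2$ with $\lambda$. For $\mu\ge1$ they follow from \eqref{repr} and the definition, with $R=1$. For $\mu\le1$ we use $R=1/\mu$ and the bound $(\A_\mu w_1)^2\lesssim\mu^3\|\jp{\mu x}^{-2}w_1\|_2^2$ on $B$. The last estimate then follows from $|f_1|\A_\mu w_1\lesssim\mu^3\|f_1\A_\mu w_1\|_1$, which holds because $|f_1|\lesssim k_\mu*|f_1|$ and $\A_\mu w_1(x)\lesssim\jp{\mu(x-y)}^5\A_\mu w_1(y)$.

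Let $F=w_1(t,x)w_2(t,y)$, and write $\int_{(r)}$ for the integral over $t\in I$ and $x,y\in\Omega$ with $|x-y|<r$. We claim that for $r\ge1/\lambda$
\begin{equation}\label{two}
\int_{(r)}|F|^2\lesssim\lambda r^3,\qquad\int_{(r)}|\nabla_yF|^2\lesssim\lambda r+\int_{(r)}|\nabla_xF|^2 .
\end{equation}
Cover $\overline\Omega$ by $O_0=\{|x|>R_0+1\}$ and finitely many small open sets $O_j$, and choose cut-offs $\chi_j$ equal to $1$ on $O_j$. We take $\chi_0$ supported in $|x|>R_0$ and the other $\chi_j$ supported in charts contained in $\overline B$. At the boundary we use normal coordinates, with $\chi_j$ even in the normal variable.

Fix $j$ and let $W_i$ be $\chi_jw_i$, read in the chart and, at the boundary, extended evenly. By the Neumann condition $W_i\in H^2(\R^3)$. The metric, reflected evenly if necessary, extends to a metric $\gamma$ as in Lemma~\ref{lemor}, with $\gamma=\mathrm{Id}$ for $j=0$. The function $h_i=(i\partial_t+L)W_i$ satisfies $|h_i|\lesssim|f_i|+1_B(|w_i|+|\nabla w_i|)$. By \eqref{repr}, \eqref{loc} and the Sobolev inequality,
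\begin{gather*}
\lambda\|W_i\|_{L^\infty L^2}+\|\partial W_i\|_{L^\infty L^2}+\theta\|\partial W_i\|_{L^2}^2\lesssim\lambda,\\
\int_I\!\int|h_i|\big(|\partial W_i|+\lambda|W_i|\big)\lesssim\lambda .
\end{gather*}
So for $W=W_1(x)W_2(y)$ and any radius larger than $1/\lambda$, the right side in Lemma~\ref{lemor} is $O(\lambda)$. Using the radius $Cr$, we obtain \eqref{two} for the part of the integrals where $x,y\in O_j$.

For $r$ smaller than some $r_0>0$, these sets cover $\{|x-y|<r\}$. For $r\geq r_0$, the pairs outside $O_0\times O_0$ satisfy $x\in B$ or $y\in B$, and $|y|\lesssim r$. Their contribution to the first integral is $O(\lambda)$ by \eqref{loc}. Their contribution to the second is bounded by $\|\nabla w_2\|^2_{L^2(I\times\{|y|\lesssim r\})}\lesssim\lambda r$. This proves \eqref{two}.

Since $k_\kappa\sim\sum_{j\ge0}\kappa^32^{-10j}1_{|x|<2^j/\kappa}$, we deduce $\int k_\kappa(x-y)|F|^2\lesssim\lambda$. Using \eqref{repr} for $w_2$, then \eqref{two}, then \eqref{repr} for $w_1$, we get
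\begin{align*}
\lambda^2\int k_\kappa(x-y)|F|^2&\lesssim\int k_\kappa(x-y)|\nabla_yF|^2\\
&\lesssim\kappa^2\lambda+\mu^2\int k_\kappa(x-y)|F|^2\lesssim\mu^2\lambda .
\end{align*}
As $k_\kappa*k_\lambda\lesssim k_\kappa$, this gives \eqref{bil}.
\end{proof}

We record these estimates in a norm. For $f$ defined on $I\times\Omega$, let
$$\|f\|_Z=\sup\lambda^{1/2}\|\A_\kappa f\,\A_\lambda w\|_{L^2(J\times\Omega)},$$
where the supremum is over $\kappa>0$, $\lambda\in2^{\mathbb Z}$, intervals $J\subset I$ and waves $w$ on $J$ with $\nn w_\lambda\le1$. Put
$$\|f\|_{S_\mu}=\|f\|_{L^\infty L^2}+\mu^{-1/4}\|f\|_{L^4}+\mu^{-1}\|f\|_Z .$$
This norm increases with $|f|$ and with $I$, and is subadditive with respect to $I$. The operators $\A_\kappa$ are uniformly bounded for it, and $\|f\|_{S_\mu}\le(\nu/\mu)\|f\|_{S_\nu}$ for $\nu\geq\mu$. For a wave $w$ of frequency $\lambda$ we have
\begin{gather}
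\|w\|_{S_\lambda}\lesssim\nn w_\lambda,\label{S1}\\
\|f\A_\lambda w\|_{L^2}\lesssim\min\big(\mu\lambda^{-1/2},(\mu\lambda)^{1/4}\big)\|f\|_{S_\mu}\nn w_\lambda .\label{S2}
\end{gather}
For \eqref{S1}, note that $\A_\kappa w\lesssim\A_{\min(\kappa,\lambda)}w$. We use \eqref{bil} against test waves of higher frequency, and the $L^4$ bound twice against the others. For \eqref{S2}, we let $\kappa\to\infty$ in the definition of $Z$, or use H\"older's inequality.

\section{The difference of two solutions}\label{se4}
From now on $s=1/5$; any $s\in\,]1/6,1/4[$ would do. We set
$$u_\mu=P_\mu(u-Q),\qquad\E(u;I)^2=\sum_\mu\mu^3\|u_\mu\|^2_{S_\mu},\qquad\|f\|_\B=\sup_\mu\mu^s\|P_\mu f\|_2 .$$
Note that $\|f\|_\B\lesssim\|f\|_2^{1-s}\|\nabla f\|_2^s$.

\begin{theorem}\label{thdiff}
There exists $\varepsilon_1>0$ such that, if $u,u'$ are strong solutions on $I=[0,T]$ with $\E(u;I),\E(u';I)\le\varepsilon_1$, then, uniformly in $T$,
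\begin{align}
\|u-u'\|_{L^\infty L^2}&\lesssim\|u_0-u_0'\|_2,\label{D1}\\
\sup_\mu\mu^s\|P_\mu(u-u')\|_{S_\mu}&\lesssim\|u_0-u_0'\|_\B,\label{D2}\\
\sup_\mu\mu^{2+s}\|u_\mu\|_{S_\mu}&\lesssim\|u_0\times\Delta u_0\|_\B.\label{D3}
\end{align}
\end{theorem}

We begin with some remarks at fixed time. Assume that $|u|=1$, $u-Q\in H^{3/2}_N$ and $\|\Lambda^{3/2}(u-Q)\|_2\lesssim\varepsilon\ll1$. Put
$$G_\mu=\mu\A_\mu u_\mu,\qquad G=\sum_\mu G_\mu,\qquad U_\kappa=Q+P_{\le\kappa}(u-Q).$$
Then $|\nabla u|+|\nabla U_\kappa|\lesssim G$. With $c_\mu=\mu^{3/2}\|u_\mu\|_2$ we have $\|G_\mu\|_2\lesssim\mu^{-1/2}c_\mu$ and
\begin{equation}\label{G}
\|G_\mu\|_\infty\lesssim\varepsilon\mu,\qquad\|G\|_3^3\lesssim\sum_{\lambda\le\nu\le\mu}\varepsilon\lambda\,(\nu\mu)^{-1/2}c_\nu c_\mu\lesssim\varepsilon^3 .
\end{equation}
The function $|U_\kappa|-1$ is $O(\varepsilon\kappa^{-3/2})$ in $L^2$, and its gradient is $O(\varepsilon\kappa)$ in $L^\infty$. Geodesic balls of radius $1/\kappa$ have volume at least $c\kappa^{-3}$, so this function is $O(\varepsilon)$ in $L^\infty$. We can therefore define $v_\kappa=U_\kappa/|U_\kappa|$.

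Next, let $u$ be a strong solution on $I=[t_0,t_1]$ with $\|u-Q\|_{L^\infty H^3}\le M$. Then $\partial_tu\in L^\infty H^1$, and directly from the definition
\begin{equation}\label{short}
\nn{u_\mu}_\mu^2\le\|u_\mu(t_0)\|_2^2+C(M)|I|\jp\mu^{-4}.
\end{equation}
By \eqref{S1} this gives
\begin{equation}\label{short2}
\E(u;I)\lesssim\|\Lambda^{3/2}(u(t_0)-Q)\|_2+C(M)|I|^{1/2}.
\end{equation}

We now lift $u$ by the Hopf map. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, so that $\xi^*\sigma\xi\in\mathbb S^2$ for a unit vector $\xi\in\C^2$, and $\xi_Q=(1,0)$ lies above $Q$. Let $\mathcal X$ be the Banach algebra of bounded functions on $I\times\Omega$ with $\nabla f\in L^\infty H^1$ and $\partial_tf\in L^\infty L^2$.

\begin{lemma}\label{legauge}
Let $u$ be a strong solution with $\E(u;I)$ small. There exists $\xi\in\mathcal X$ with $|\xi|=1$, $u=\xi^*\sigma\xi$, $\partial_n\xi=0$ and $\|\xi(t)-\xi_Q\|_\infty\lesssim\sum_\mu\|u_\mu(t)\|_\infty$, such that $a=\im\xi^*\nabla\xi$ and $a_0=\im\xi^*\partial_t\xi$ satisfy
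\begin{gather*}
|a|\lesssim\sum_{\nu\le\mu}\mu^{-1}G_\mu G_\nu,\qquad|a|+|\nabla\xi|\lesssim G,\\
|\dv a|\lesssim G^2,\qquad|a_0|\lesssim\sum_{\mu,\nu}G_\mu\A_\mu G_\nu .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{kernel} and the equation,
\begin{gather*}
\kappa^2|\partial_\kappa U_\kappa|+\kappa|\nabla\partial_\kappa U_\kappa|\lesssim\sum_{\kappa/2\le\mu\le4\kappa}G_\mu,\qquad|\partial_tU_\kappa|\lesssim\kappa\A_\kappa G,\\
|\nabla U_\kappa|+\kappa^{-1}|\Delta U_\kappa|\lesssim\sum_{\nu\le4\kappa}G_\nu\lesssim\kappa .
\end{gather*}
Moreover $U_\kappa$ is bounded in $\mathcal X$ and $\|\kappa\partial_\kappa U_\kappa\|_{\mathcal X}\le C(u)\min(\kappa,1/\kappa)$; for the time derivative and $\kappa\le1$ we use the divergence form of \eqref{LL}. Hence $\omega_\kappa=v_\kappa\times\partial_\kappa v_\kappa$ is integrable on $]0,\infty[$ with values in $\mathcal X$. We can solve in $\mathcal X$
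$$\partial_\kappa\xi_\kappa=-\tfrac i2(\omega_\kappa\cdot\sigma)\xi_\kappa,\qquad\xi_\kappa|_{\kappa=0}=\xi_Q,$$
and define $\xi=\lim_{\kappa\to\infty}\xi_\kappa$. We have $|\xi_\kappa|=1$ and $\partial_n\xi_\kappa=0$. Both $\xi_\kappa^*\sigma\xi_\kappa$ and $v_\kappa$ solve $\partial_\kappa v=\omega_\kappa\times v$ with initial value $Q$, so they coincide and $u=\xi^*\sigma\xi$. For any space or time derivative $\partial_\alpha$ we have $\partial_\kappa\im\xi_\kappa^*\partial_\alpha\xi_\kappa=-\frac12v_\kappa\cdot\partial_\alpha\omega_\kappa$. Therefore
$$a_\alpha=\frac12\int_0^\infty|U_\kappa|^{-3}\,U_\kappa\cdot(\partial_\kappa U_\kappa\times\partial_\alpha U_\kappa)\,d\kappa .$$
The bounds on $a$, $\dv a$ and $a_0$ follow from those on $U_\kappa$. Finally $|\nabla\xi|^2=|a|^2+|\nabla u|^2/4$ and $|\xi-\xi_Q|\le\int|\omega_\kappa|\,d\kappa$.
\end{proof}

\begin{lemma}\label{leeq}
Let $\xi,\xi'$ be the lifts of two such solutions $u,u'$, and put $\zeta=\det(\xi,\xi')$, $b=a+a'$ and $b_0=a_0+a_0'$. Then $\zeta\in L^\infty H^2_N$, $\partial_t\zeta\in L^\infty L^2$ and
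\begin{equation}\label{zeta}
(i\partial_t+\Delta)\zeta=\N:=2ib\cdot\nabla\zeta+V_1\zeta+V_2\overline\zeta,
\end{equation}
with $|V_1|+|V_2|\lesssim|\dv b|+|b|^2+|b_0|+|\nabla u|^2+|\nabla u'|^2$. Moreover
\begin{equation}\label{alg}
u'-u=\re(\zeta E),\qquad\zeta=\widetilde E\cdot(u'-u),
\end{equation}
where $E,\widetilde E$ are polynomials in $\xi,\xi'$ and their conjugates.
\end{lemma}

\begin{proof}
Let $\xi^\perp=(-\overline{\xi^2},\overline{\xi^1})$, so that $\xi'=(\xi^*\xi')\xi+\zeta\xi^\perp$. We insert this in the identity $\xi'\xi'^*-\xi\xi^*=\frac12(u'-u)\cdot\sigma$ to get the first formula of \eqref{alg}. Multiplying the same identity by $\xi^{\perp*}$ on the left and $\xi'$ on the right gives the second. In particular $\zeta\in L^\infty L^2$, and the rest of its regularity comes from Lemma~\ref{legauge}.

Put $D_\alpha=\nabla_\alpha-ia_\alpha$, where $\alpha=0$ is the time and spatial indices are raised with $g$. Then $D_\alpha\xi=\psi_\alpha\xi^\perp$ for some scalars $\psi_\alpha$, and $(\nabla_\alpha+ia_\alpha)\xi^\perp=-\overline\psi_\alpha\xi$. Hence
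$$D^jD_j\xi=\big((\nabla^j-2ia^j)\psi_j\big)\xi^\perp-|\psi|^2\xi,\qquad|\psi|^2=\psi^j\overline\psi_j=\tfrac14|\nabla u|^2 .$$
The map $p\mapsto2\re(p\,\xi^*\sigma\xi^\perp)$ identifies $\C$ with $T_u\mathbb S^2$, and $i$ with $u\times$. It sends $\psi_\alpha$ to $\partial_\alpha u$, and $(\nabla^j-2ia^j)\psi_j$ to the tangential part of $\Delta u$. So \eqref{LL} reads
$$D_0\xi=i(D^jD_j\xi+|\psi|^2\xi).$$
Let $\mathbf D_\alpha=\nabla_\alpha-ib_\alpha$. Since $\det(\xi^\perp,\xi'^\perp)=\overline\zeta$, Leibniz's rule gives
$$i\mathbf D_0\zeta+\mathbf D^j\mathbf D_j\zeta=2\psi^j\psi'_j\,\overline\zeta-(|\psi|^2+|\psi'|^2)\zeta,$$
which is \eqref{zeta}.
\end{proof}

The factors $E$ and $\widetilde E$ are handled by the next lemma.

\begin{lemma}\label{lemult}
Assume $\|E\|_{L^\infty}+\|\nabla E\|_{L^\infty L^3}\lesssim1$. Then $\|Ef\|_\B\lesssim\|f\|_\B$ at fixed time, and for $f\in L^\infty L^2$
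$$\sup_\mu\mu^s\|P_\mu(Ef)\|_{S_\mu}\lesssim\sup_\lambda\lambda^s\|P_\lambda f\|_{S_\lambda}.$$
\end{lemma}

\begin{proof}
Let $f_\lambda=P_\lambda f$. By the Sobolev inequality $\|\nabla(Ef_\lambda)\|_2\lesssim\lambda\|f_\lambda\|_2$. So $\|P_\mu(Ef_\lambda)\|_2\lesssim\min(1,\lambda/\mu)\|f_\lambda\|_2$, which gives the first assertion. As $0<s<1/4$, the second follows from
$$\|P_\mu(Ef_\lambda)\|_{S_\mu}\lesssim\min\big(1,(\lambda/\mu)^{1/4}\big)\|f_\lambda\|_{S_\lambda}.$$
For $\lambda\le\mu$ we have just treated the $L^\infty L^2$ part, and for the other two we use $|P_\mu(Ef_\lambda)|\lesssim\A_\mu f_\lambda$. For $\lambda>\mu$, let $F=\nabla\Delta^{-1}f_\lambda$. Then $F\cdot n=0$, $|F|\lesssim\lambda^{-1}\A_\lambda f_\lambda$ and $Ef_\lambda=\dv(EF)-\nabla E\cdot F$. By \eqref{avg},
$$|P_\mu(Ef_\lambda)|\lesssim(\mu+\A_\mu\nabla E)\A_\mu F\lesssim(\mu/\lambda)\A_\mu f_\lambda ,$$
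and we conclude with $\|f_\lambda\|_{S_\mu}\le(\lambda/\mu)\|f_\lambda\|_{S_\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdiff}]
In the proof of \eqref{D1} and \eqref{D2}, $G_\mu$ denotes the sum of the functions associated with $u$ and $u'$. Thus $\|G_\mu\|_{S_\mu}=\mu^{-1/2}c_\mu$ with $\|c\|_{\ell^2}\lesssim\varepsilon_1$. Put $\zeta_\lambda=P_\lambda\zeta$ and $\beta_\lambda=\nn{\zeta_\lambda}_\lambda$. The sequence $\beta$ is bounded, since $\zeta\in L^\infty H^2_N$ and $\N\in L^\infty L^2$.

Let $\nn v_\lambda\le1$. We decompose $\zeta=\sum\zeta_{\lambda'}$ in $\N$, and write $\lambda_-=\min(\lambda,\lambda')$ and $\lambda_+=\max(\lambda,\lambda')$. For $\lambda'>\lambda$ we use $b\cdot\nabla\zeta_{\lambda'}=\dv(b\zeta_{\lambda'})-(\dv b)\zeta_{\lambda'}$ and $b\cdot n=0$. By \eqref{kernel}, \eqref{repr}, the bound $k_\lambda*\A_\lambda v\lesssim\A_\lambda v$ and Lemmas~\ref{legauge} and~\ref{leeq},
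\begin{multline}\label{series}
\iint|P_\lambda\N|\A_\lambda v\lesssim\sum_{\lambda'}\iint\Big(\lambda_-\sum_{\nu\le\mu}\frac{G_\mu G_\nu}\mu\\
+\sum_{\mu,\nu}G_\mu(G_\nu+\A_\mu G_\nu)\Big)\A_{\lambda'}\zeta_{\lambda'}\,\A_\lambda v .
\end{multline}
We apply the Cauchy--Schwarz inequality and \eqref{S2} to each term. For fixed $\lambda'$, the first sum contributes at most
$$C\beta_{\lambda'}\frac{\lambda_-}{(\lambda\lambda')^{1/2}}\sum_{\nu\le\mu}\Big(\frac\nu\mu\Big)^{1/2}c_\mu c_\nu\lesssim\varepsilon_1^2\Big(\frac{\lambda_-}{\lambda_+}\Big)^{1/2}\beta_{\lambda'} .$$
In the second sum $\A_\mu G_\nu$ obeys the same bound in $S_\nu$ as $G_\nu$. We pair the factor of smaller index with the wave of frequency $\lambda_+$, and the other factor with the wave of frequency $\lambda_-$. The contribution is at most
$$C\varepsilon_1^2\beta_{\lambda'}\sum_{\nu\le\mu}\min\Big(\Big(\frac\nu{\lambda_+}\Big)^{1/2},\Big(\frac{\lambda_+}\nu\Big)^{1/4}\Big)\Big(\frac{\lambda_-}\mu\Big)^{1/4}\lesssim\varepsilon_1^2\Big(\frac{\lambda_-}{\lambda_+}\Big)^{1/4}\beta_{\lambda'} .$$
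Theorem~\ref{thlin} now gives
\begin{equation}\label{beta}
\beta_\lambda\le C\|P_\lambda\zeta(0)\|_2+C\varepsilon_1^2\sum_{\lambda'}(\lambda_-/\lambda_+)^{1/4}\beta_{\lambda'} .
\end{equation}
For small $\varepsilon_1$, the last operator has norm at most $1/2$ on $\ell^\infty$, on $\ell^2$ and for the norm $\sup\lambda^s|\beta_\lambda|$. Since $\beta\in\ell^\infty$, we may iterate \eqref{beta}, and we obtain
$$\|\beta\|_{\ell^2}\lesssim\|\zeta(0)\|_2,\qquad\sup_\lambda\lambda^s\beta_\lambda\lesssim\|\zeta(0)\|_\B .$$
By \eqref{G} and Lemma~\ref{legauge}, Lemma~\ref{lemult} applies to the factors in \eqref{alg}. With \eqref{S1} this proves \eqref{D1} and \eqref{D2}.

We turn to \eqref{D3}. Apply \eqref{D2} with $u'=u(\cdot+\tau)$, divide by $\tau$ and let $\tau\downarrow0$. Since $\partial_tu\in C(I;H^s_N)$ by interpolation, Fatou's lemma gives
$$\sup_\mu\mu^s\|P_\mu\partial_tu\|_{S_\mu}\lesssim\|u_0\times\Delta u_0\|_\B .$$
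Put $h_\mu=\mu^2\|u_\mu\|_{S_\mu}$. From $\Delta u=-u\times\partial_tu-|\nabla u|^2u$ and Lemma~\ref{lemult},
\begin{equation}\label{ell}
h_\mu\lesssim\mu^{-s}\|u_0\times\Delta u_0\|_\B+\|P_\mu(|\nabla u|^2u)\|_{S_\mu}.
\end{equation}
Write $|\nabla u|^2u=\sum_\nu q_\nu$, with $q_\nu=\big(\nabla u_\nu\cdot\nabla(U_\nu+U_{\nu/2})\big)u$. By \eqref{avg}, \eqref{G} and Lemma~\ref{lekernel},
\begin{gather*}
|P_\mu q_\nu|\lesssim\varepsilon_1\min(\mu,\nu)\,\nu\A_\mu\A_\nu u_\nu,\\
\|\nabla q_\nu\|_2\lesssim\varepsilon_1\nu\|\nabla^2u_\nu\|_2+\varepsilon_1\nu^{1/2}\|\nabla u_\nu\|_\infty+\varepsilon_1^2\nu\|\nabla u_\nu\|_6\lesssim\varepsilon_1\nu h_\nu .
\end{gather*}
As in Lemma~\ref{lemult}, it follows that $\|P_\mu q_\nu\|_{S_\mu}\lesssim\varepsilon_1\min(1,(\nu/\mu)^{1/4})h_\nu$. So $H=\sup\mu^sh_\mu$ satisfies $H\lesssim\|u_0\times\Delta u_0\|_\B+\varepsilon_1H$.

It remains to check that $H<\infty$, with constants which may now depend on $u$ and $T$. By \eqref{short}, $h_\nu\lesssim\min(\nu^2,1)$, so only large $\mu$ matter. Since $u-Q\in L^\infty H^3_N$, the $L^\infty L^2$ and $L^4$ parts of $h_\mu$ are $O(\mu^{-1/2})$. Also $\|G_\nu\|_Z\lesssim h_\nu$ and $\|G_\nu\|_{L^\infty}\lesssim\min(\nu^{5/2},\nu^{-1/2})$. Hence
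$$\||\nabla u|^2\|_Z\lesssim\sum_{\lambda\le\nu}\|G_\lambda\|_Z\|G_\nu\|_{L^\infty}<\infty.$$
The argument giving \eqref{ell}, applied to the $Z$ part only, shows that this part of $h_\mu$ is $O(\mu^{-s}+\mu^{-1})$.
\end{proof}

\section{From the difference estimates to global solutions}\label{se5}
We need a local theory with a continuation criterion. For bounded Euclidean domains, local existence and uniqueness are proved in \cite{CW1}, also by parabolic regularization.

\begin{proposition}\label{prloc}
Let $|u_0|=1$ and $\|u_0-Q\|_{H^3_N}\le M$. There is a strong solution on $[0,T(M)]$ with $\|u-Q\|_{L^\infty H^3}\le C(M)$. Strong solutions are unique and conserve $\|u-Q\|_2$. On any interval $[0,T]$ where $u$ is a strong solution, $y=1+\|\partial_tu\|^2_{H^1}$ satisfies
\begin{equation}\label{gron}
\|u(t)-Q\|^2_{H^3}\le C_*y(t),\qquad y(t)\le y(0)\exp\Big(C_*\int_0^t\|\nabla u\|_\infty^2+\|\partial_tu\|_3^2\Big),
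\end{equation}
where $C_*$ depends only on $\|u-Q\|_{L^\infty H^2}$.
\end{proposition}

\begin{proof}
For $0<\delta\le1$ consider $\partial_tu=(\delta+u\times)\tau$, where $\tau=\Delta u+|\nabla u|^2u$, with Neumann conditions. The operator $(\delta+u_0\times)\Delta$ with domain $H^2_N$ comes from a quasi-coercive form on $H^1$, so it has maximal $L^2$ regularity. The usual contraction argument gives a solution with $u-Q\in H^1_tH^2_N\cap H^2_tL^2$, on an interval which depends on $\delta$ and $M$. The function $|u|^2-1$ solves $\partial_tf=\delta(\Delta f+2|\nabla u|^2f)$, so it vanishes.

Let $w=\partial_tu$. We have $\tau=(\delta-u\times)w/(1+\delta^2)$ and $|\nabla u|^2+|w|\lesssim|\Delta u|$. By elliptic regularity $u-Q\in H^3$, and
$$\|\nabla\Delta u\|_2\lesssim\|\nabla w\|_2+\|\nabla u\|_3\|w\|_6+\|\nabla u\|_6\|\nabla^2u\|_3.$$
By interpolation this gives the first inequality of \eqref{gron}. With $p=\nabla u\cdot\nabla w$ and $e=|w|^2/(1+\delta^2)$ we have
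$$\partial_tw=(\delta+u\times)(\Delta w+|\nabla u|^2w)+(2\delta p-e)u,\qquad-u\cdot\Delta w=2p+\delta e .$$
We multiply by $w-\Delta w$ and integrate by parts. Note that $(2\delta p-e)(2p+\delta e)\le4p^2+2|p|e$. Note also that $|w\cdot(\nabla^ju\times\nabla_jw)|\lesssim|\nabla u|^2|w|^2$, because only the normal component $u\cdot\nabla w=-w\cdot\nabla u$ of $\nabla w$ contributes. We get
\begin{align*}
y'&\lesssim\int_\Omega|\nabla u|^2(|w|^2+|\nabla w|^2)+|\nabla u||w||\nabla^2u||\nabla w|\\
&\le C_*(\|\nabla u\|_\infty^2+\|w\|_3^2)\,y .
\end{align*}
As long as $\|u-u_0\|_{H^2}\le1$ and $y\le2y(0)$, we have $y'\le C(M)$ and
$$\|u-u_0\|^2_{H^2}\lesssim\|u-u_0\|_{H^1}\|u-u_0\|_{H^3}\le C(M)t.$$
So the solutions exist and are bounded in $H^3$ on an interval independent of $\delta$.

For two solutions $u,u'$ with parameters $\delta,\delta'\geq0$, bounded in $H^3$, the difference $d=u-u'$ satisfies
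$$\frac12\frac d{dt}\|d\|_2^2=\int_\Omega d\cdot(\nabla^ju\times\nabla_ju')+O(\delta+\delta').$$
Since $u\cdot d=|d|^2/2$ and $u\cdot\nabla u'=d\cdot\nabla u'$, the integrand is $O(|d|^2|\nabla u||\nabla u'|)$. This gives uniqueness, and convergence as $\delta\to0$ in $C_tL^2$, hence in $C_tH^\sigma$ for all $\sigma<3$. The inequalities \eqref{gron} pass to the limit, and extend to $[0,T]$ by iteration and uniqueness. Taking $u'=Q$ gives the conservation law.
\end{proof}

Let $u$ be a strong solution on $[0,T]$ with $\E(u;[0,T])\le\varepsilon_1$. By \eqref{D3}, and by interpolation between $L^\infty L^2$ and $L^4L^4$ for the last term,
$$\|\Delta u\|_{L^\infty L^2}+\|\nabla u\|_{L^4L^\infty}+\|\Delta u\|_{L^6L^3}\lesssim\sum_\mu\mu^2\jp\mu^{1/6}\|u_\mu\|_{S_\mu}\lesssim1+\|u_0\times\Delta u_0\|_\B ,$$
since $s>1/6$. Therefore \eqref{gron} gives
\begin{equation}\label{H3}
\|u-Q\|_{L^\infty([0,T];H^3)}\le C\big(T,\|u_0-Q\|_{H^3}\big).
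\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By the symmetry $u(t)\mapsto(u^1,-u^2,u^3)(-t)$ it is enough to consider $t\ge0$. Let $u_0\in\mathcal D$, $\varepsilon=\|\Lambda^{3/2}(u_0-Q)\|_2$ and, for $\kappa\in2^{\mathbb Z}$,
$$d_\kappa=\sum_\mu\min(\mu/\kappa,\kappa/\mu)^{1/4}\mu^{3/2}\|P_\mu(u_0-Q)\|_2 .$$
Then $\|d\|_{\ell^2}\lesssim\varepsilon$ and $d_\kappa\le\max(\mu/\kappa,\kappa/\mu)^{1/4}d_\mu$. Let $v_\kappa=U_\kappa/|U_\kappa|\in Q+H^3_N$ be the regularizations of $u_0$ defined in Section~\ref{se4}. We have $\|\nabla U_\kappa\|_\infty\lesssim\kappa$ and, by Lemma~\ref{lekernel} and \eqref{G},
$$\|\nabla^2U_\kappa\|_2+\||\nabla U_\kappa|^2\|_2+\kappa^{-1}\|\nabla\Delta U_\kappa\|_2\lesssim\kappa^{1/2}d_\kappa .$$
The chain rule then gives, for $j=0,1$,
\begin{equation}\label{data}
\begin{gathered}
\|\nabla^j\Delta v_\kappa\|_2+\|\nabla^j(v_\kappa\times\Delta v_\kappa)\|_2\lesssim\kappa^{j+1/2}d_\kappa,\\
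\|\nabla^j(v_\kappa-v_{\kappa/2})\|_2\lesssim\kappa^{j-3/2}d_\kappa .
\end{gathered}
\end{equation}

Let $u^{(\kappa)}$ be the strong solution with datum $v_\kappa$. Fix $K$ and $T$, and note that the $v_\kappa-Q$ with $\kappa\le K$ are bounded in $H^3_N$. Suppose that for some $T'\le T$
\begin{equation}\label{boot}
u^{(\kappa)}\text{ exists on }[0,T']\text{ and }\E(u^{(\kappa)};[0,T'])\le\varepsilon_1\quad\text{for all }\kappa\le K .
\end{equation}
We use \eqref{data} with \eqref{D2} for $\mu\le\kappa$, and with \eqref{D3} for $\mu>\kappa$. This gives
$$\mu^{3/2}\|P_\mu(u^{(\kappa)}-u^{(\kappa/2)})\|_{S_\mu}\lesssim\min(\mu/\kappa,\kappa/\mu)^{1/2}d_\kappa .$$
By \eqref{D3} we also have $\|u^{(\kappa)}_\mu\|_{S_\mu}\to0$ as $\kappa\to0$. Summing in $\kappa$, we obtain
\begin{equation}\label{env}
\mu^{3/2}\|u_\mu^{(\kappa)}\|_{S_\mu}\lesssim d_\mu,\qquad\E(u^{(\kappa)};[0,T'])\lesssim\varepsilon,
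\end{equation}
with constants independent of $K$ and $T$. The same summation, using only \eqref{data} with $j=0$, gives $\|\Lambda^{3/2}(v_\kappa-Q)\|_2\lesssim\varepsilon$.

If $\varepsilon_0$ is small enough, Proposition~\ref{prloc} and \eqref{short2} therefore give \eqref{boot} for some $T'>0$. Whenever \eqref{boot} holds, \eqref{H3} bounds the $H^3$ norms in terms of $K$, $T$ and $u_0$. By Proposition~\ref{prloc}, \eqref{short2} and \eqref{env}, there is $\eta>0$ independent of $T'$ such that all the $u^{(\kappa)}$, $\kappa\le K$, extend to $[0,T'+\eta]$ with
$$\E(u^{(\kappa)};[0,T'+\eta])\le C\varepsilon+\varepsilon_1/2\le\varepsilon_1 .$$
After finitely many steps we reach $T$. Thus all the $u^{(\kappa)}$ are global and satisfy \eqref{env} on every interval $[0,T]$.

Since $v_\kappa\to u_0$ in $L^2$ as $\kappa\to\infty$, \eqref{D1} shows that $u^{(\kappa)}-Q$ converges in $C_b(\R_+;L^2)$. By \eqref{env} the high frequency tails in $H^{3/2}_N$ are uniformly small, so the convergence holds in $C_b(\R_+;H^{3/2}_N)$. In particular $v_\kappa\in\mathcal D$ for large $\kappa$, and regular data are dense in $\mathcal D$. The limit $u$ solves $\partial_tu=\dv(u\times\nabla u)$ against test functions in $H^1(\Omega)$. It satisfies the estimates of (2) and
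\begin{equation}\label{env2}
\mu^{3/2}\|u_\mu\|_{L^\infty L^2}\lesssim d_\mu .
\end{equation}
The sequence $d$ depends continuously in $\ell^2$ on $u_0\in\mathcal D$. So \eqref{env2} and the Lipschitz bound in $L^2$ imply that $u_0\mapsto u$ is continuous. If $u_0-Q\in H^3_N$, then $v_\kappa-Q$ is bounded in $H^3_N$, and $u$ is a strong solution by \eqref{H3}. This proves (1) and (2).

For (3), by \eqref{env2} it is enough to prove convergence in $L^2$. By the uniform convergence of $u^{(\kappa)}$ we may assume that $u=u^{(\kappa)}$. We take $u'=Q$ in Section~\ref{se4}, so that $\zeta=-\xi^2$ and $\|\beta\|_{\ell^2}$ is bounded independently of $T$.

By Theorem~\ref{thlin}, free waves with spectrum in $[\lambda/2,2\lambda]$ satisfy $\nn{e^{it\Delta}\phi}_\lambda\lesssim\|\phi\|_2$. By duality, $\|\int_{t_1}^{t_2}e^{-it\Delta}P_\lambda\N\,dt\|_2$ is therefore bounded by the series \eqref{series} restricted to $[t_1,t_2]$. We have seen that its terms are dominated by those of a convergent series. By H\"older's inequality in $L^4$, each of them tends to $0$ as $t_1\to\infty$, uniformly in $t_2$ and in the test wave. Hence $e^{-it\Delta}\zeta_\lambda(t)$ converges for each $\lambda$. By the $\ell^2$ bound on $\beta$, $e^{-it\Delta}\xi^2(t)$ converges in $L^2$.

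Finally, the function $t\mapsto\|u_\mu(t)\|_\infty$ is Lipschitz and belongs to $L^4(\R_+)$, so it tends to $0$. By \eqref{D3} it is bounded by $C\min(\mu^{3/2},\mu^{-1/2})$. Lemma~\ref{legauge} then gives $\|\xi(t)-\xi_Q\|_\infty\to0$. Since $u^1+iu^2=2\overline{\xi^1}\xi^2$ and $u^3-1=-2|\xi^2|^2$, assertion (3) follows.
\end{proof}

\end{document}
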